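\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Rectifiable fake planes from a hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Mangolte constructed infinite families of fake real planes birationally diffeomorphic to $\R^2$ in every Kodaira dimension, those of general type being $\Z$-acyclic. We give a short proof of this result, starting from a hyperbola and two conjugate lines. A single formula rectifies all the surfaces, and their Kodaira dimensions are read off explicit differential forms. No structure or classification theorem for affine surfaces is used.
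\end{abstract}
\maketitle

\section*{Introduction}

A real algebraic surface can have the real locus and the rational homology of the affine plane without being the affine plane. The following terminology is due to Dubouloz and Mangolte \cite{DM16,DM17}.

\begin{defn}
A smooth real surface $S$ is a \emph{fake real plane} if $S(\R)$ is diffeomorphic to $\R^2$, the complex surface $S$ is $\Q$-acyclic, and there is no real isomorphism $S\simeq\C^2$. A smooth real surface $S$ is \emph{rectifiable} if $S(\R)$ is birationally diffeomorphic to $\R^2$, that is, if there is a real isomorphism between Zariski open neighborhoods of $S(\R)$ in $S$ and of $\R^2$ in $\C^2$.
\end{defn}

Blanc and Dubouloz \cite{BD18} showed that some fake planes are not rectifiable. The logarithmic Kodaira dimension is no obstruction, however, by the main result of \cite{DM16}:

\begin{thm}\label{thm:main}
For every $\kappa\in\{-\infty,0,1,2\}$ there are infinitely many rectifiable fake real planes of Kodaira dimension $\kappa$, pairwise non isomorphic even as complex surfaces. For $\kappa=2$ they can be chosen $\Z$-acyclic.
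\end{thm}

The proof in \cite{DM16} has a separate construction for each $\kappa$, and it depends on two substantial inputs. For $\kappa=-\infty,0,2$, rectifiability is derived from a theorem on $\mathbb{A}^1$-fibered real planes \cite[\S4]{DM17}, proved by means of elementary birational links. In the general type case, reaching that theorem takes a Cremona transformation and several structure results on $\mathbb{A}^1$-fibrations. Secondly, the equality $\kappa=2$ is obtained by elimination, comparing boundary graphs with the classification of $\Z$-acyclic surfaces of smaller Kodaira dimension. These surfaces of general type reappear in \cite[\S4.C]{BD18}, where their acyclicity and Kodaira dimension are quoted from \cite{DM17}.

In this note the first input is replaced by formula~\eqref{eq:Phi}, and the second by three pluricanonical forms. We attach one real curve at infinity to the complement of the hyperbola $uv=1$ and rectify the resulting surface by hand. We then exchange two conjugate parallel lines for two other conjugate curves, which leaves the real locus untouched. Lines parallel to an asymptote give $\kappa=-\infty,0,1$, and tangent lines give $\kappa=2$.

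What is new is the proof, not the surfaces. They arise from the cutting-cycle construction of tom Dieck and Petrie \cite{tDP93}. Those of Section~\ref{sec:small} are variants of the examples in \cite[\S3.1, \S4.3]{DM16}, from which we take the idea of raising $\kappa$ by modifying conjugate curves. Those of Section~\ref{sec:general} are the surfaces of \cite[\S5.2]{DM16} in other coordinates, and over $\C$ they belong to the class studied by Miyanishi and Sugie \cite{MS91}. The factor $1+u^2$ in \eqref{eq:Phi} is a coordinate version of the elementary transformations at conjugate points used in \cite[\S2.2.2]{DM16}.

\section{Generalities on open surfaces}

\subsubsection*{Terminological conventions}
\begin{enumerate}
\item Surfaces are smooth, irreducible and quasi-projective over $\C$. A surface or a map is \emph{real} if it is defined over $\R$. Homology and cohomology have integer coefficients.
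\item A curve and its proper transforms bear the same name. We write $\ord_A$ for the order of a rational function or of a pluricanonical form along a curve $A$.
\end{enumerate}

\subsection{Expansions}\label{sub:exp}
Let $(\xi,\eta)$ be local parameters at a point of a surface, and let $a,b$ be coprime positive integers. The \emph{expansion with weights} $(a,b)$ blows up this point, and then nodes of the total transforms of $\{\xi\eta=0\}$ as dictated by Euclid's algorithm, until a curve appears along which $\xi$ and $\eta$ have orders $a$ and $b$ (see \cite{tDP93}). We call this last curve, with its two nodes removed, the \emph{new curve} $A$. The other exceptional curves form at most two chains, each attached to one of the branches of $\{\xi\eta=0\}$.

Choosing integers with $ad-bc=1$, we have coordinates $(\rho,\zeta)$ along $A=\{\rho=0,\ \zeta\neq0\}$ in which $\xi=\rho^a\zeta^c$ and $\eta=\rho^b\zeta^d$. Hence:
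\begin{itemize}
\item[(E1)] $\zeta=\eta^a/\xi^b$ restricts to an isomorphism $A\to\C^*$;
\item[(E2)] $\ord_A\bigl(\sum c_{kl}\xi^k\eta^l\bigr)=\min\{ak+bl : c_{kl}\neq0\}$;
\item[(E3)] $d\xi\wedge d\eta/(\xi\eta)=d\rho\wedge d\zeta/(\rho\zeta)$ has order $-1$ along $A$.
\end{itemize}
An expansion at a real point with real parameters is real. So is a pair of expansions at conjugate points with conjugate parameters and equal weights.

\subsection{Homology}
We need the following version of the classical acyclicity criterion of Ramanujam \cite{Ra71} and Fujita \cite{Fu82}.

\begin{lem}\label{lem:hom}
Let $f_1,\dots,f_r$ be pairwise non proportional irreducible polynomials such that $U=\{f_1\cdots f_r\neq0\}\subset\C^2$ has Euler characteristic $1$. Let $S$ be the complement of a connected curve $B$ in a projective surface $V$. Suppose that $U$ is the complement in $S$ of disjoint closed curves $A_1,\dots,A_r\simeq\C^*$, and that $\delta=\det(\ord_{A_k}f_l)\neq0$. Then $H_1(S)$ has order $|\delta|$ and $H_k(S)=0$ for $k\geq2$.
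\end{lem}

\begin{proof}
By Alexander duality, the winding numbers of the $f_l$ identify $H_1(U)$ with $\Z^r$. The group $H_1(S)$ is its quotient by the meridians of the $A_k$, which are the rows of $(\ord_{A_k}f_l)$. So it has order $|\delta|$.

Lefschetz duality gives $H_k(S)\simeq H^{4-k}(V,B)$. Since $V$ is rational, $H^1(V)=0$ and $H^2(V)$ is free. As $B$ is connected, the sequence of the pair $(V,B)$ yields $H_k(S)=0$ for $k\geq3$ and an exact sequence $0\to H^1(B)\to H_2(S)\to H^2(V)$. Thus $H_2(S)$ is free, of rank $\chi(S)-1=\chi(U)-1=0$.
\end{proof}

\subsection{Logarithmic forms}
For a surface $S$, let $\Omega_m(S)=H^0(V,m(K_V+B))$, where $V$ is a smooth completion of $S$ with simple normal crossing (SNC) boundary $B$. This space of $m$-canonical forms does not depend on the completion, and a dominant morphism of surfaces $S'\to S$ pulls it back into $\Omega_m(S')$ \cite[Chapter~11]{Ii82}. The Kodaira dimension $\kappa(S)$ is $-\infty$ if $\Omega_m(S)=0$ for all $m\geq1$. Otherwise it is the largest dimension of the image of the rational map defined by some $\Omega_m(S)$. We will use the following observation.
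\begin{itemize}
\item[(F)] If $C\subset S$ is a disjoint union of smooth closed curves, then $\Omega_m(S)$ consists of the elements of $\Omega_m(S\setminus C)$ that have no pole along $C$.
\end{itemize}
To see it, compute both spaces on a completion of $S$ in which $B+\overline{C}$ is SNC.

\section{Real planes obtained from a hyperbola}

\subsection{Construction}\label{sub:T}
Embed $\C^2_{u,v}$ in $\CP^2$ by $(u,v)\mapsto[u:v:1]$ and put
\[
h=1-uv.
\]
The conic $Q=\overline{\{h=0\}}$ meets the line at infinity $L_\infty$ at $p=[1:0:0]$ and $p'=[0:1:0]$. The functions $\xi=1/u$ and $\eta=h/u^2$ are local parameters at $p$, defining $L_\infty$ and $Q$. Given coprime positive integers $\mu,\nu$, we perform the expansion at $p$ with weights $(\nu,\mu+2\nu)$ and call its new curve $A_0$. In the blown-up plane we obtain the real open subset
\[
T=T(\mu,\nu)=\{h\neq0\}\sqcup A_0,
\]
where $\{h\neq 0\}\subset\C^2$. Since $d\xi\wedge d\eta/(\xi\eta)=du\wedge dv/h$, we have
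\begin{equation}\label{eq:A0}
\ord_{A_0}u=-\nu,\qquad \ord_{A_0}h=\mu,\qquad \ord_{A_0}\frac{du\wedge dv}{h}=-1.
\end{equation}
By (E1), the function $\eta^\nu/\xi^{\mu+2\nu}=u^\mu h^\nu$ identifies $A_0$ with $\C^*$.

\subsection{A birational diffeomorphism}

\begin{prop}\label{prop:rect}
Suppose that $\mu=2j\nu+\varepsilon$ with $j\in\Z$ and $\varepsilon=\pm1$, and set
\begin{equation}\label{eq:Phi}
t=\bigl(h\,(1+u^2)^j\bigr)^{\varepsilon},\qquad X=u\,t^{\nu},\qquad Y=\frac{1-t}{X}.
\end{equation}
Then $(X,Y)$ is a real isomorphism from $T^\circ=T\setminus\{u=\pm i\}$ onto the complement in $\C^2$ of the curve $\Gamma=\{X^2+(1-XY)^{2\nu}=0\}$. In particular, $T$ is rectifiable.
\end{prop}

\begin{proof}
The function $t$ is invertible on $T^\circ\setminus A_0$, and $\ord_{A_0}t=\varepsilon(\mu-2j\nu)=1$, whence $\ord_{A_0}X=0$. So $t$ and $X$ are regular on $T^\circ$, and the divisor of $X$ is the line $\{u=0\}$. Since $t=1$ on this line, $Y$ is regular too. Note that $t=1-XY$. We divide $T^\circ$ into three pieces.

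1) On the complement of $\{u=0\}\cup A_0$, the pair $(u,h)$ is a bijection onto $(\C\setminus\{0,\pm i\})\times\C^*$. Hence so is $(u,t)$, and $(X,t)$ is a bijection onto $(\C^*)^2\setminus\{X=\pm it^\nu\}$. So $(X,Y)$ maps this piece bijectively onto $\{X\neq0,\ XY\neq1\}\setminus\Gamma$.

2) Along $\{u=0\}$ we have $t=1-\varepsilon uv+O(u^2)$. So $(X,Y)=(0,\varepsilon v)$ maps this line bijectively onto $\{X=0\}$.

3) Since $1+2\varepsilon j\nu=\varepsilon\mu$, we have $X=(u^\mu h^\nu)^\varepsilon(1+u^{-2})^{\varepsilon j\nu}$. The last factor equals $1$ on $A_0$, and $t=0$ there. So $(X,Y)$ maps $A_0$ bijectively onto $\{XY=1\}$.

The three images partition $\C^2\setminus\Gamma$. A bijective morphism between smooth complex surfaces is an isomorphism by Zariski's main theorem. Finally, neither $\{u=\pm i\}\subset T$ nor $\Gamma$ has a real point.
\end{proof}

\begin{example}
The surface $T(3,1)$ is rectified by $X=ut$, $Y=(v-u+u^2v)/t$, with $t=(1-uv)(1+u^2)$.
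\end{example}

\subsection{Exchanging two conjugate lines}\label{sub:lines}
Let $\ell$ be one of the linear forms $u$ and $(u-v)/2$, and let $L_\pm$ be the closures of the lines $\{\ell=\pm i\}$. These lines avoid $p$, so $\ord_{A_0}(\ell\mp i)=-\nu$. Each of them meets $Q$ in exactly one point of $\C^2$. Thus $U=\{(\ell-i)(\ell+i)h\neq0\}$ is obtained from $\C^2$ by removing three disjoint copies of $\C^*$, and $\chi(U)=1$.

Each surface of the next two sections is the complement of a connected real curve in a real projective surface. It contains $T\setminus(L_+\cup L_-)$ as a real open subset, and
\begin{equation}\label{eq:S}
S=\bigl(T\setminus(L_+\cup L_-)\bigr)\sqcup A_+\sqcup A_-=U\sqcup A_0\sqcup A_+\sqcup A_-,
\end{equation}
where $A_\pm\simeq\C^*$ are conjugate closed curves with $a=\ord_{A_\pm}(\ell\mp i)>0$. Put $e=\ord_{A_\pm}h$. The determinant of Lemma~\ref{lem:hom} is then
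\[
\delta=\det\begin{pmatrix}a&0&e\\0&a&e\\-\nu&-\nu&\mu\end{pmatrix}=a(a\mu+2e\nu).
\]
Being disjoint and conjugate, the curves $A_\pm$ have no real point, and the same holds for the curves $L_\pm\cap T$. So $S$ and $T$ share a Zariski neighborhood of their real loci. Lemma~\ref{lem:hom} and Proposition~\ref{prop:rect} now give:

\begin{cor}\label{cor:S}
If $\mu\equiv\pm1\pmod{2\nu}$ and $\delta\neq0$, then such a surface $S$ is rectifiable, so that $S(\R)$ is diffeomorphic to $\R^2$. It is $\Q$-acyclic with $H_1(S)$ of order $|\delta|$, and it is $\Z$-acyclic if $\delta=\pm1$.
\end{cor}

\section{Fake planes of Kodaira dimension $-\infty$, $0$ and $1$}\label{sec:small}

Take $\ell=u$, $\nu=1$, an odd integer $\mu\geq1$ and an integer $a\geq1$. At the points $(\pm i,\mp i)\in L_\pm\cap Q$, the functions $(u\mp i,h)$ are local parameters. In addition to the expansion at $p$, we perform at these two points the expansions with weights $(a,1)$. Let $A_\pm$ be their new curves and let $R(a,\mu)$ be the open subset \eqref{eq:S}. Its complement consists of $Q$, $L_\infty$, $L_+$, $L_-$ and chains attached to them. It is connected, because these four curves pass through $p'$. Here $e=1$.

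\begin{prop}\label{prop:small}
The surface $R(a,\mu)$ is a rectifiable fake real plane whose first homology group has order $a(a\mu+2)$. Its Kodaira dimension is $-\infty$ if $a=1$, $0$ if $a=2$, and $1$ if $a\geq3$.
\end{prop}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:S}; the surface is not $\C^2$ because $H_1\neq0$.

The functions $(u,h)$ identify the complement of $C=\{u=0\}\sqcup A_0\sqcup A_+\sqcup A_-$ with the product $(\C\setminus\{0,\pm i\})\times\C^*$. In its completion $\CP^1\times\CP^1$, the form
\[
\omega=\frac{du\wedge dv}{(1+u^2)h}=-\frac{du}{u(1+u^2)}\wedge\frac{dh}{h}
\]
has a simple zero along $\{u=\infty\}$, simple poles along the five other boundary curves, and no other zero or pole. So $\Omega_m$ of this product consists of the forms $g(u)\,\omega^m$, where $g$ is a polynomial of degree at most $2m$.

The order of $\omega$ is $0$ along the line $\{u=0\}\subset R(a,\mu)$. It is $1$ along $A_0$ by \eqref{eq:A0}, and $-1$ along $A_\pm$ by (E3). Hence $g(u)\,\omega^m$ has no pole along $C$ exactly when $\deg g\leq m$ and $g$ vanishes to order at least $m/a$ at $\pm i$. By (F),
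\[
\Omega_m(R(a,\mu))=\Bigl\{\,g_1(u)\,(1+u^2)^{\lceil m/a\rceil}\,\omega^m\ :\ g_1\in\C[u],\ \deg g_1\leq m-2\lceil m/a\rceil\,\Bigr\}.
\]
For $a=1$ these spaces vanish. For $a=2$ they have dimension $1$ or $0$ according as $m$ is even or odd. For $a\geq3$ and large $m$, the ratios of their elements generate the field $\C(u)$.
\end{proof}

For fixed $a$, the order of $H_1$ determines $\mu$. This proves Theorem~\ref{thm:main} for $\kappa\leq1$.

\section{Fake planes of general type}\label{sec:general}

\subsection{Construction}
Let $\nu\geq1$ and $\mu=4\nu\pm1$, and put $n=\mu+2\nu=6\nu\pm1$. We use the coordinates $x=(u-v)/2$ and $y=(u+v)/2$, in which $h=1+x^2-y^2$, and we take $\ell=x$. The lines $L_\pm$ are tangent to $Q$ at $(x,y)=(\pm i,0)$, and they meet $L_\infty$ at a common real point $o\notin Q$.

In addition to the expansion at $p$, we blow up $o$, with exceptional curve $E$, and then the two points $E\cap L_\pm$. The latter blow-ups are the expansions with weights $(1,1)$ for the local parameters $(x\mp i,1/y)$. Let $A_\pm$ be their new curves and let $S(\mu,\nu)$ be the open subset \eqref{eq:S}. Its complement is connected: $E$ meets $L_\infty$, which meets $Q$ at $p'$; the conic $Q$ meets $L_\pm$; and the remaining chains are attached to $L_\infty$ or $Q$.

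Along $A_\pm$ the functions $x\mp i$ and $y$ have orders $1$ and $-1$. So $a=1$, $e=-2$ and $\delta=\mu-4\nu=\pm1$.

\subsection{Pluricanonical forms}
Put
\[
s=\frac{h}{1+x^2}=1-\frac{y^2}{1+x^2},\qquad
\theta=\frac{(dx\wedge dy)^2}{(1+x^2)\,h^2}=\frac{1}{4(1-s)}\Bigl(\frac{dx}{1+x^2}\wedge\frac{ds}{s}\Bigr)^2 .
\]
The form $dx\wedge dy=\frac12\,du\wedge dv$ has order $-1$ along $A_\pm$ by (E3), because $(x\mp i)y$ has order $0$ there. Together with \eqref{eq:A0}, this gives the following table of orders:
\[
\begin{array}{c|ccc}
 & x & s & \theta\\ \hline
A_\pm & 0 & -3 & 1\\
A_0 & -\nu & n & 2\nu-2
\end{array}
\]
Note that the surface $W=S(\mu,\nu)\setminus A_0=U\sqcup A_+\sqcup A_-$ does not depend on $(\mu,\nu)$.

\begin{lem}\label{lem:forms}
Let $m\geq1$, $\alpha$ and $\beta$ be integers with $0\leq\alpha\leq2m$ and $0\leq3\beta\leq m$. Then $x^\alpha s^\beta\theta^m$ belongs to $\Omega_{2m}(S(\mu,\nu))$ if and only if $(2m-\alpha)\nu+\beta n\geq2m$.
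\end{lem}

\begin{proof}
The pair $(x,s)$ is a dominant morphism from $U\setminus\{y=0\}$ to $(\C\setminus\{\pm i\})\times(\C\setminus\{0,1\})$. By the second expression for $\theta$, our form is the pull-back of a regular form on this product. The latter has poles of order at most $2m$ along the boundary in $\CP^1\times\CP^1$, because $\alpha\leq2m$ and $0\leq\beta\leq m$. So $x^\alpha s^\beta\theta^m\in\Omega_{2m}(U\setminus\{y=0\})$.

The form has no pole along $\{y=0\}$, by the first expression for $\theta$. Its order along $A_\pm$ is $m-3\beta\geq0$, and its order along $A_0$ is $(2m-\alpha)\nu+\beta n-2m$. These four curves are smooth, closed and disjoint in $S(\mu,\nu)$, since the line $\{y=0\}$ avoids $o$ and $p$. We conclude by (F).
\end{proof}

\begin{prop}\label{prop:general}
The surfaces $S(\mu,\nu)$, where $\nu\geq1$ and $\mu=4\nu\pm1$, are rectifiable $\Z$-acyclic fake real planes of general type. They are pairwise non isomorphic as complex surfaces.
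\end{prop}

\begin{proof}
By Corollary~\ref{cor:S}, $S=S(\mu,\nu)$ is rectifiable and $\Z$-acyclic. By Lemma~\ref{lem:forms}, $\Omega_6(S)$ contains
\[
\theta^3,\qquad s\,\theta^3,\qquad xs\,\theta^3 .
\]
Their successive ratios $s$ and $x$ are algebraically independent. So $\kappa(S)=2$, and in particular $S\not\simeq\C^2$.

Let $S'=S(\mu',\nu')$ be another member of the family. Since $n$ determines $(\mu,\nu)$, we may assume that $n<n'$, and then $\nu\leq\nu'$ and $n'\geq7$. The surface $W$ has an SNC completion which coincides with $\CP^2$ near $p$. So a nonzero element of $\Omega_m(W)$ can be written $g\cdot(d\xi\wedge d\eta/(\xi\eta))^m$ with $g$ regular at $p$, and its order along $A_0$ is $\ord_{A_0}g-m$. By (E2), this order does not decrease when the weights $(\nu,n)$ are replaced by $(\nu',n')$. Hence $\Omega_m(S)\subseteq\Omega_m(S')$ for every $m$, by (F). By Lemma~\ref{lem:forms}, the form $x^{2n'}s^2\theta^{n'}$ lies in $\Omega_{2n'}(S')$ but not in $\Omega_{2n'}(S)$. These two spaces therefore have different dimensions, and $S\not\simeq S'$.
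\end{proof}

Propositions~\ref{prop:small} and~\ref{prop:general} together prove Theorem~\ref{thm:main}.

\begin{rem}
The link with \cite[\S5.2]{DM16}, which was not used above, is as follows. The functions $x$ and $w=(1+x^2)y$ identify $W$ with $\C^2\setminus\{w^2=(1+x^2)^3\}$. The substitution $w=z+x^3+\frac32x$ turns this curve into the quartic $z^2+(2x^3+3x)z=\frac34x^2+1$. This quartic has two conjugate cusps, and a real cusp whose tangent is the line at infinity. It is the configuration from which Dubouloz and Mangolte build their surfaces $S(\mu,\nu)$, and we have kept their notation.
\end{rem}

\end{document}
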